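# A short proof of the duality between abelian categories and definable additive categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small abelian categories, definable additive categories and locally coherent Grothendieck categories form three (anti-)equivalent 2-categories. We give an elementary proof. Both difficult steps follow from one construction: write a module as a directed colimit of finitely presented modules, and map it into the reduced product of their preenvelopes. The same argument shows that interpretation functors are determined by, and extend from, the pure-injective objects.

## 1. Introduction

### Definitions and statements

All functors are additive, and "small" means skeletally small. A *module* over a small preadditive category $R$ is a functor $R\to\mathbf{Ab}$. For right modules, replace $R$ by $R^{\rm op}$. We abbreviate "finitely presented" to f.p.

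A map of modules $e:M\to N$ is *pure* if the following holds for every map $w:P\to Q$ of f.p. modules and every $p:P\to M$: if $ep$ factors through $w$, then so does $p$. Taking $Q=0$ shows that pure maps are monic. A *definable category* is one equivalent to a full subcategory of some $R\text{-Mod}$ closed under products, directed colimits and pure submodules.

We consider three 2-categories.

- $\mathbb{ABEX}$ consists of small abelian categories and exact functors.
- $\mathbb{DEF}$ consists of definable categories and *interpretation functors*, those preserving products and directed colimits.
- $\mathbb{COH}$ consists of locally coherent Grothendieck categories. A morphism $\mathcal H\to\mathcal G$ is an adjoint pair $f^*\dashv f_*$ such that $f^*:\mathcal G\to\mathcal H$ is exact and preserves f.p. objects.

The 2-cells are natural transformations, taken between the left adjoints in $\mathbb{COH}$. An anti-equivalence reverses 1-cells.

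Write $\operatorname{Ex}\mathcal A$ for the category of exact functors $\mathcal A\to\mathbf{Ab}$, and $\operatorname{fun}\mathcal D$ for the category of interpretation functors $\mathcal D\to\mathbf{Ab}$. Put
$$\operatorname{Ind}\mathcal A=\operatorname{Lex}(\mathcal A^{\rm op},\mathbf{Ab})=\text{Flat-}\mathcal A,\qquad \operatorname{Abs}\mathcal G=\{X\in\mathcal G:\operatorname{Ext}^1(\mathcal G^{\rm fp},X)=0\}.$$
The *conjugate* of $\mathcal G$ is $\widetilde{\mathcal G}=\operatorname{Ind}((\mathcal G^{\rm fp})^{\rm op})$.

The following is Theorem 1.1 of Prest [P12], due to Prest and Rajani [PR].

**Theorem A.**

**(a)** *If $\mathcal A$ is small abelian, then $\operatorname{Ex}\mathcal A$ is definable, and*
$$\mathrm{ev}:\mathcal A\to\operatorname{fun}\operatorname{Ex}\mathcal A,\qquad \mathrm{ev}_a(M)=M(a),$$
*is an equivalence.*

**(b)** *If $\mathcal D$ is definable, then $\operatorname{fun}\mathcal D$ is small abelian, and*
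$$\varepsilon:\mathcal D\to\operatorname{Ex}\operatorname{fun}\mathcal D,\qquad (\varepsilon M)(F)=F(M),$$
*is an equivalence.*

**(c)** *$\operatorname{Ex}$ and $\operatorname{fun}$ are inverse anti-equivalences between $\mathbb{ABEX}$ and $\mathbb{DEF}$.*

**(d)** *$\operatorname{Ind}$ and $(-)^{\rm fp}$ are inverse anti-equivalences between $\mathbb{ABEX}$ and $\mathbb{COH}$. The resulting equivalence $\mathbb{COH}\simeq\mathbb{DEF}$ is given by*
$$\mathcal G\mapsto\operatorname{Ex}(\mathcal G^{\rm fp})=\operatorname{Abs}\widetilde{\mathcal G},\qquad \mathcal D\mapsto\operatorname{Fun}\mathcal D:=\operatorname{Ind}\operatorname{fun}\mathcal D .$$

The diagram in [P12] has $\operatorname{Abs}\mathcal G$ in place of $\operatorname{Abs}\widetilde{\mathcal G}$. The two differ by the involution $\mathcal A\mapsto\mathcal A^{\rm op}$: for $\mathcal G=\mathbf{Ab}$ they are the divisible and the torsion-free groups respectively. Section 5 proves both versions.

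We also reprove the main result of [P12, §3]. Let $\operatorname{Pinj}\mathcal D$ be the full subcategory of pure-injective objects of $\mathcal D$. Call a functor on it *admissible* if it preserves products and those directed colimits of pure-injectives, formed in $\mathcal D$, that are pure-injective.

**Theorem B.** *For definable $\mathcal D$ and $\mathcal C$, restriction is an equivalence from $\mathbb{DEF}(\mathcal D,\mathcal C)$ to the category of admissible functors $\operatorname{Pinj}\mathcal D\to\mathcal C$.*

### Previous proofs

When $\mathcal D$ is finitely accessible, a short argument describes $\operatorname{fun}\mathcal D$; see for example [D, §2.1]. The difficulty in general is that $\mathcal D$ may have no nonzero f.p. objects, as happens for divisible groups. I know of the following approaches.

1. Prest [P11, 12.10], building on Krause [K98a], identifies the product-preserving functors on $\operatorname{Pinj}\mathcal D$ with the objects of a locally coherent category. He matches an interpretation functor with a pair of positive primitive formulas on $\operatorname{Pinj}\mathcal D$, and returns to $\mathcal D$ using pure-injective ultrapowers. Together with localisation theory [H, K97], this underlies [PR] and [P12].

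2. Makkai [M, 5.1] proved the analogue of (a) for Barr-exact categories using specially constructed "principal prime" models; see also [Fo, §2]. Lurie [L, §2.4] derives Makkai's theorem from his theory of ultracategories. Lack and Tendas [LT] prove enriched versions of Makkai's theorem and of the duality, which include the additive case.

3. Kuber and Rosický [KR] quote Makkai for (a). They base (b) on their Proposition 3.2.2, the non-additive form of Proposition 2 below. Their proof of the duality is incomplete, as explained in [LT].

### What is new

The theorems are known, and the contribution is the proof. Its main step is a direct proof of Proposition 2 in two short paragraphs. This gives (a), and then (b) follows from (a) and a second use of the same construction.

The proof of (a)–(c) assumes only Yoneda's lemma, elementary facts about f.p. modules, and the existence of injective hulls of modules. It uses no formulas, special models, ultrafilters, pure-injectives, free abelian categories or localisation. It does not quote an embedding theorem or a classification of definable subcategories. Part (d) adds the standard properties of Ind-completions, and Theorem B adds one standard fact about ultrapowers. Classical auxiliary arguments are credited where they occur.

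## 2. The construction

In Sections 2 and 3, fix a definable subcategory $\mathcal D\subseteq R\text{-Mod}$. Products and directed colimits are exact in $\mathbf{Ab}$. Hence $\operatorname{fun}\mathcal D$ is abelian, with kernels and cokernels computed pointwise. It contains
$$h_P=\operatorname{Hom}(P,-)|_{\mathcal D}$$
for each f.p. module $P$.

### Preenvelopes

A *preenvelope* of a module $X$ is a map $X\to E$, with $E\in\mathcal D$, through which every map from $X$ to an object of $\mathcal D$ factors.

**Lemma 1** (see [RS]). *Every module has a preenvelope.*

*Proof.* Let $\kappa$ be an infinite cardinal bounding the number of morphisms of $R$ and of elements of $X$. Given $X\to N$ with $N\in\mathcal D$, let $N_0$ be its image. Obtain $N_{n+1}$ from $N_n$ as follows. For each map $w:P\to Q$ of f.p. modules, up to isomorphism, and each map $P\to N_n$ that extends along $w$ to a map $Q\to N$, adjoin the image of one such extension.

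Then $\bigcup_n N_n$ has size at most $\kappa$. It is pure in $N$, so it lies in $\mathcal D$. Thus the product of a representative set of maps from $X$ to objects of $\mathcal D$ of size at most $\kappa$ is a preenvelope. ∎

For a f.p. module $P$, choose a preenvelope $e:P\to E$. Let $d:E\to E'$ be the composite of $E\to\operatorname{coker}e$ with a preenvelope of $\operatorname{coker}e$. For every $N\in\mathcal D$, the sequence
$$\operatorname{Hom}(E',N)\to\operatorname{Hom}(E,N)\to\operatorname{Hom}(P,N)\to0$$
is exact. Yoneda's lemma therefore gives, for every functor $F:\mathcal D\to\mathbf{Ab}$,
$$\operatorname{Nat}(h_P,F)\cong\ker F(d),\qquad \eta\mapsto\eta_E(e).\tag{1}$$

### Reduced products

Let $I$ be a directed set. The *reduced product* of a family $(N_i)_{i\in I}$ of modules or abelian groups is
$$\widehat N=\varinjlim_i\prod_{j\ge i}N_j .$$
Its elements are classes $[x_i]$ of families, where two families are identified if they agree for all large $i$. Any family of maps $f_i:N_i\to N_i'$ induces $\widehat f:\widehat N\to\widehat{N'}$. For the constant family $M$ there is a diagonal map $\Delta:M\to\widehat M$.

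If all $N_i$ lie in $\mathcal D$, then so does $\widehat N$. For $F\in\operatorname{fun}\mathcal D$, the group $F(\widehat N)$ is the reduced product of the groups $F(N_i)$, and
$$F(\widehat f)[x_i]=[F(f_i)x_i],\qquad F(\Delta)x=[x].\tag{2}$$

### The map $\theta$

Let $M$ be any module. Write $M=\varinjlim_{i\in I}P_i$ with each $P_i$ f.p., with structure maps $u_{ji}:P_i\to P_j$ and $u_i:P_i\to M$. For each $i$ choose
$$P_i\xrightarrow{e_i}E_i\xrightarrow{d_i}E_i'$$
as above. No compatibility between these choices is needed. Define
$$\theta:M\to\widehat E,\qquad \theta(u_iy)=[\,e_ju_{ji}y\,]_{j\ge i}.$$
This is a well-defined homomorphism, since two representatives of an element of $M$ have the same image in $P_j$ for all large $j$.

## 3. Two uses of the construction

**Proposition 2.** *Every $F\in\operatorname{fun}\mathcal D$ is a quotient of $h_P$ for some f.p. module $P$.*

*Proof.* Let $M\in\mathcal D$ and $x\in F(M)$, and form $\theta$. Since $e_i$ is a preenvelope, $u_i=v_ie_i$ for some $v_i:E_i\to M$. The definition of $\theta$ gives
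$$\widehat d\,\theta=0,\qquad \widehat v\,\theta=\Delta .$$
Write $F(\theta)x=[x_i]$, with $x_i\in F(E_i)$. By (2), for all large $i$,
$$F(d_i)x_i=0,\qquad F(v_i)x_i=x.\tag{3}$$
Fix such an $i$. By (1), the first equation gives $\eta:h_{P_i}\to F$ with $\eta_{E_i}(e_i)=x_i$. By the second, $\eta_M(u_i)=x$. So every element of every $F(M)$ is in the image of some $\eta:h_P\to F$ with $P$ f.p.

By (1), these pairs $(P,\eta)$ form a set, up to isomorphism. Suppose that no $\eta$ is an epimorphism. For each $\eta$, choose $M_\eta\in\mathcal D$ and $x_\eta\in F(M_\eta)$ outside the image of $\eta$. By the first paragraph, the element
$$(x_\eta)_\eta\in\prod_\eta F(M_\eta)=F\Big(\prod_\eta M_\eta\Big)$$
is in the image of some $\eta_0$. Projecting to $M_{\eta_0}$ puts $x_{\eta_0}$ in the image of $\eta_0$, a contradiction. ∎

The product argument in the second paragraph is standard; compare [D, §2.1]. The map from a directed colimit to the reduced product of its own terms is also classical; see [KR, §2.1]. Following that map by preenvelopes is what allows $F$ to be applied.

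Applying Proposition 2 to $F$ and then to the kernel of $h_P\to F$ gives an exact sequence
$$h_Q\to h_P\to F\to0,\qquad P,Q\text{ f.p.}\tag{4}$$
Together with (1), this shows that $\operatorname{fun}\mathcal D$ is small.

For a map $w:P\to Q$, call a module $N$ *$w$-injective* if every map $P\to N$ factors through $w$. The next statement is known [RAB, 2.2], and $\theta$ proves it directly.

**Lemma 3.** *Suppose that $M$ is $w$-injective for every map $w$ of f.p. modules for which all objects of $\mathcal D$ are $w$-injective. Then $M\in\mathcal D$.*

*Proof.* It suffices to show that $\theta:M\to\widehat E$ is pure. Suppose $\theta p=qw$, where $w:P\to Q$ is a map of f.p. modules, $p:P\to M$ and $q:Q\to\widehat E$. Factor $p=u_kp_k$ for some $k$, and put $p_i=u_{ik}p_k$ for $i\ge k$.

The functors $\operatorname{Hom}(P,-)$ and $\operatorname{Hom}(Q,-)$ preserve reduced products. So $q=[q_i]$ for some maps $q_i:Q\to E_i$, and $[e_ip_i]=[q_iw]$. Fix $i\ge k$ with $e_ip_i=q_iw$.

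Let $w':P_i\to Q'$ be the pushout of $w$ along $p_i$. Then $Q'$ is f.p., and the preenvelope $e_i$ factors through $w'$. So every object of $\mathcal D$ is $w'$-injective, and hence so is $M$. Thus $u_i$ factors through $w'$, and $p=u_ip_i$ factors through $w$. ∎

## 4. Proof of Theorem A(a)–(c)

Let $\mathcal A$ be a small abelian category. We need one classical lemma [Fr, Ch. 7].

**Lemma 4.** *If $X:\mathcal A\to\mathbf{Ab}$ preserves monomorphisms, then $X$ embeds in an exact functor.*

*Proof.* Let $X\subseteq Y$ be an injective hull in $\mathcal A\text{-Mod}$. An exact sequence $a\to b\to c\to0$ gives an exact sequence
$$0\to\mathcal A(c,-)\to\mathcal A(b,-)\to\mathcal A(a,-).$$
Applying the exact functor $\operatorname{Hom}(-,Y)$ shows that $Y$ is right exact.

Suppose that $m:a\to b$ is monic and that $Y(m)$ kills some $y\ne0$. Since $X$ is essential in $Y$, there is $f:a\to a'$ with $0\ne Y(f)y\in X(a')$. The pushout $m':a'\to b'$ of $m$ along $f$ is monic, but $X(m')$ kills $Y(f)y$. This is a contradiction, so $Y$ is exact. ∎

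### Proof of (a)

*Definability.* The category $\mathcal D=\operatorname{Ex}\mathcal A$ is closed under products and directed colimits in $\mathcal A\text{-Mod}$. Let $M$ be pure in an exact functor $N$, and let $a\xrightarrow{f}b\xrightarrow{g}c$ be exact. An element of $\ker M(g)$ has a preimage in $N(a)$. Purity, with $w=\mathcal A(f,-)$, gives it a preimage in $M(a)$. So $M$ is exact, and $\mathcal D$ is definable. The functor $\mathrm{ev}$ is clearly exact.

*Full faithfulness.* This is the usual copresentation argument; compare [LT, §3]. Take $P=\mathcal A(a,-)$, so that $h_P=\mathrm{ev}_a$, and choose $P\xrightarrow{e}E\xrightarrow{d}E'$ as in (1). By Lemma 4, $P$ embeds in an object of $\mathcal D$, so $e$ is monic.

The functor $E/P$ also preserves monomorphisms. Indeed, let $0\to b'\to b\to b''$ be exact, and let $z\in E(b')$ have its image in $P(b)$. That image vanishes in $P(b'')$, so it comes from $P(b')$. Since $E(b')\to E(b)$ is injective, $z\in P(b')$.

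By Lemma 4 again, the preenvelope $E/P\to E'$ is monic. So $0\to P\to E\to E'$ is exact, and (1) gives
$$\operatorname{Nat}(\mathrm{ev}_a,\mathrm{ev}_b)\cong\ker\big(E(b)\to E'(b)\big)=P(b)=\mathcal A(a,b).$$
This bijection sends $\mathrm{ev}_f$ to $f$.

*Essential surjectivity.* Every f.p. module $P$ is the cokernel of $\mathcal A(f,-)$ for some morphism $f$ of $\mathcal A$. Then $h_P\cong\ker(\mathrm{ev}_f)\cong\mathrm{ev}_{\ker f}$. So by (4), each $F\in\operatorname{fun}\mathcal D$ is the cokernel of a map $\mathrm{ev}_b\to\mathrm{ev}_a$. By fullness this map is $\mathrm{ev}_g$ for some $g$, and $F\cong\mathrm{ev}_{\operatorname{coker}g}$. ∎

### Proof of (b)

Let $\mathcal D\subseteq R\text{-Mod}$ be definable. We have seen that $\mathcal B=\operatorname{fun}\mathcal D$ is small abelian, with pointwise kernels and cokernels. So $\varepsilon$ is well defined, and it is an interpretation functor.

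For $s\in R$, identify $h_{R(s,-)}\in\mathcal B$ with the functor $N\mapsto N(s)$. Define
$$\rho:\operatorname{Ex}\mathcal B\to R\text{-Mod},\qquad(\rho H)(s)=H(h_{R(s,-)}).$$
This functor preserves products and directed colimits, and $\rho\varepsilon M=M$.

We claim that $\rho H\in\mathcal D$. For f.p. $P$, each element of $P(s)$ induces a map $h_P\to h_{R(s,-)}$. Applying $H$ to these maps gives a natural map
$$H(h_P)\to\operatorname{Hom}(P,\rho H).$$
It is bijective for representable $P$. Both sides are additive in $P$ and turn cokernels into kernels, so it is bijective for all f.p. $P$.

Now let $w:P\to Q$ be a map of f.p. modules for which all objects of $\mathcal D$ are $w$-injective. Then $h_Q\to h_P$ is an epimorphism in $\mathcal B$, and $H$ preserves it. So $\rho H$ is $w$-injective, and Lemma 3 proves the claim.

Precomposition now gives functors
$$\varepsilon^*:\operatorname{fun}\operatorname{Ex}\mathcal B\to\mathcal B,\qquad\rho^*:\mathcal B\to\operatorname{fun}\operatorname{Ex}\mathcal B,$$
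which satisfy
$$\varepsilon^*\circ\mathrm{ev}=1_{\mathcal B}=\varepsilon^*\circ\rho^*.$$
By (a), $\mathrm{ev}$ is an equivalence. Hence so is $\varepsilon^*$, and $\rho^*\cong\mathrm{ev}$. This says that $F(\rho H)\cong H(F)$, naturally in $F$ and $H$. Thus $\varepsilon\rho\cong1$, and $\varepsilon$ is an equivalence. ∎

### Proof of (c)

Both $\operatorname{Ex}$ and $\operatorname{fun}$ act on functors and natural transformations by precomposition. They take values in $\mathbb{DEF}$ and $\mathbb{ABEX}$ respectively, because the relevant limits and colimits are pointwise. For an exact functor $f$ and an interpretation functor $\Phi$, the definitions give
$$(\operatorname{fun}\operatorname{Ex}f)(\mathrm{ev}_a)=\mathrm{ev}_{fa},\qquad(\operatorname{Ex}\operatorname{fun}\Phi)(\varepsilon M)=\varepsilon(\Phi M).$$
The same formulas hold for 2-cells. So $\mathrm{ev}$ and $\varepsilon$ are 2-natural, and their components are equivalences by (a) and (b). ∎

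## 5. Proof of Theorem A(d)

This side of the triangle is classical. It is due to Gabriel and Roos on objects and to Krause [K98b] on morphisms; see [P12, §4]. We derive it from the following general facts about Ind-completions ([AR, Ch. 1], [CB, §§1–2]).

- $\operatorname{Ind}\mathcal A$ is locally finitely presentable, with $\mathcal A$ as its f.p. objects. The inclusion of $\mathcal A$ preserves finite limits and finite colimits.
- In $\operatorname{Ind}\mathcal A$, directed colimits commute with finite limits, and every morphism is a directed colimit of morphisms of $\mathcal A$.
- $\operatorname{Ind}\mathcal A$ is the free completion of $\mathcal A$ under directed colimits.
- Every locally finitely presentable category is the Ind-completion of its f.p. objects.

Recall that a locally finitely presentable Grothendieck category is *locally coherent* if the finitely generated subobjects of its f.p. objects are f.p.

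**Objects.** Write a morphism of $\operatorname{Ind}\mathcal A$ as $g=\varinjlim g_i$, with each $g_i$ in $\mathcal A$. Then
$$\ker g=\varinjlim\ker g_i,\qquad\operatorname{coker}g=\varinjlim\operatorname{coker}g_i.\tag{5}$$
So $\operatorname{coim}g\to\operatorname{im}g$ is a colimit of isomorphisms. Hence $\operatorname{Ind}\mathcal A$ is abelian, and therefore Grothendieck. A finitely generated subobject of $a\in\mathcal A$ is the image of a map $b\to a$ in $\mathcal A$, so it lies in $\mathcal A$. Thus $\operatorname{Ind}\mathcal A$ is locally coherent.

Conversely, let $\mathcal G$ be locally coherent. Then $\mathcal G^{\rm fp}$ is closed under finite sums and cokernels. A map in $\mathcal G^{\rm fp}$ has f.p. image, so its kernel is finitely generated and hence f.p. Thus $\mathcal G^{\rm fp}$ is an exact abelian subcategory, and $\mathcal G\simeq\operatorname{Ind}\mathcal G^{\rm fp}$.

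**Morphisms and 2-cells.** An exact functor $f:\mathcal A\to\mathcal B$ extends to $f^*:\operatorname{Ind}\mathcal A\to\operatorname{Ind}\mathcal B$ preserving directed colimits. By (5), $f^*$ is exact. It has the right adjoint $f_*Y=Y\circ f^{\rm op}$, since for $X=\varinjlim a_i$,
$$\operatorname{Hom}(f^*X,Y)=\varprojlim Y(fa_i)=\operatorname{Hom}(X,f_*Y).$$

Conversely, the left adjoint of a morphism $\operatorname{Ind}\mathcal B\to\operatorname{Ind}\mathcal A$ in $\mathbb{COH}$ restricts to an exact functor $\mathcal A\to\mathcal B$. It preserves colimits, so it is the extension of that restriction. Natural transformations extend uniquely, by the universal property. This proves the anti-equivalence between $\mathbb{ABEX}$ and $\mathbb{COH}$.

**The third side.** In view of (c), it remains to check that
$$\operatorname{Abs}(\operatorname{Ind}\mathcal A)=\operatorname{Ex}(\mathcal A^{\rm op}).\tag{6}$$
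If $\operatorname{Ext}^1(\mathcal A,Y)=0$, then $Y=\operatorname{Hom}(-,Y)|_{\mathcal A}$ is exact.

Conversely, let $Y$ be exact, and let $0\to Y\to X\to a\to0$ be an extension with $a\in\mathcal A$. Since $a$ is finitely generated, there is a map $b\to X$ with $b\in\mathcal A$ whose composite $b\to a$ is an epimorphism. The kernel $k\in\mathcal A$ of this composite maps into $Y$. By exactness of $Y$, the map $k\to Y$ extends to $b\to Y$. Subtracting this extension from $b\to X$ gives a map that vanishes on $k$ and so induces a splitting $a\to X$.

This proves (6). Applying it to $(\mathcal G^{\rm fp})^{\rm op}$ gives $\operatorname{Abs}\widetilde{\mathcal G}=\operatorname{Ex}(\mathcal G^{\rm fp})$. ∎

### Comparison with the conventions of [P12]

By (6) and the formula for $f_*$, the assignment $\mathcal G\mapsto\operatorname{Abs}\mathcal G$, $f\mapsto f_*$, is the composite of $(-)^{\rm fp}$, $(-)^{\rm op}$ and $\operatorname{Ex}$. So it too is an equivalence $\mathbb{COH}\simeq\mathbb{DEF}$, when the 2-cells of $\mathbb{COH}$ are read between the right adjoints.

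In [P12], $\operatorname{Fun}\mathcal D$ is introduced as a localisation. Let $\mathcal A_0=(R\text{-mod},\mathbf{Ab})^{\rm fp}$, where $R\text{-mod}$ denotes the f.p. modules. By (4) and Yoneda's lemma, $\mathcal A_0\simeq\operatorname{fun}(R\text{-Mod})$. Let $\mathcal S\subseteq\mathcal A_0$ consist of the functors vanishing on $\mathcal D$. The category used in [P12] is the localisation of $(R\text{-mod},\mathbf{Ab})$ at the torsion class generated by $\mathcal S$. It is locally coherent, with f.p. objects $\mathcal A_0/\mathcal S$ [H, K97].

By (b) and the universal property of a Serre quotient, $\operatorname{Ex}(\mathcal A_0/\mathcal S)$ is equivalent to the category of modules annihilated by $\mathcal S$. This is $\mathcal D$ by Lemma 3, since a module is $w$-injective exactly when $\operatorname{coker}\operatorname{Hom}(w,-)$ vanishes on it. By (a), $\mathcal A_0/\mathcal S\simeq\operatorname{fun}\mathcal D$. So the two definitions of $\operatorname{Fun}\mathcal D$ agree.

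## 6. Proof of Theorem B

Let $\mathcal D\subseteq R\text{-Mod}$ and $\mathcal C\subseteq S\text{-Mod}$ be definable subcategories, and put $\mathcal P=\operatorname{Pinj}\mathcal D$. We use a standard consequence of the existence of good ultrafilters ([P09, §4.2], [P11, §21]):

> There is an ultrafilter $U$ on a set $K$ such that the ultrapower $TM=M^K/U$ is pure-injective for every $R$-module $M$.

The diagonal $\iota_M:M\to TM$ is pure. Since $TM$ is a directed colimit of powers of $M$, the functor $T$ maps $\mathcal D$ into $\mathcal P$, and interpretation functors commute with $T$ and $\iota$.

**Restriction is fully faithful.** For any module $X$, the diagram
$$X\xrightarrow{\iota_X}TX\rightrightarrows TTX,$$
with parallel maps $\iota_{TX}$ and $T\iota_X$, is an equaliser. Indeed, the two maps agree on $\xi=[x_k]$ exactly when $\xi=\iota_X(x_k)$ for $U$-almost all $k$.

Hence for an interpretation functor $G$, the module $GM$ is the equaliser of $G(TM)\rightrightarrows G(TTM)$, naturally in $M$. Since $TM$ and $TTM$ lie in $\mathcal P$, a natural transformation between the restrictions of two interpretation functors extends uniquely to $\mathcal D$.

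**Every admissible $F:\mathcal P\to\mathbf{Ab}$ extends.** We repeat the proof of Proposition 2 with $\mathcal P$ in place of $\mathcal D$, making two changes.

First, if $X\to E$ is a preenvelope in $\mathcal D$, then $X\to E\to TE$ is a preenvelope in $\mathcal P$. With these preenvelopes, (1) holds for functors on $\mathcal P$.

Second, replace each reduced product $\widehat N$ by $T\widehat N$, and replace $\theta$ and $\Delta$ by $\iota\theta$ and $\iota\Delta$. We have
$$T\widehat N=\varinjlim_{J\in\mathcal F}\ \prod_{(k,i)\in J}N_i .$$
Here $\mathcal F$ is the proper filter of sets $J\subseteq K\times I$ such that, for $U$-almost all $k$, we have $(k,i)\in J$ for all large $i$. When all $N_i$ lie in $\mathcal P$, this is a pure-injective directed colimit of products of pure-injectives. So $F$ preserves it.

For $M\in\mathcal P$ and $x\in F(M)$, we can therefore write $F(\iota\theta)x=[x_{k,i}]$. Equations (3) then hold, with $x_{k,i}$ in place of $x_i$, for all $(k,i)$ in some member of $\mathcal F$. In particular they hold for one pair. The rest of the proof of Proposition 2 uses only (1) and products, so $F$ is a quotient of some $h_P|_{\mathcal P}$.

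The kernel is again admissible. Thus $F$ is the cokernel of a map $h_Q|_{\mathcal P}\to h_P|_{\mathcal P}$. By full faithfulness this map extends to $h_Q\to h_P$, and the cokernel of the extension is an interpretation functor extending $F$.

**Every admissible $F:\mathcal P\to\mathcal C$ extends.** For each $s\in S$, extend $F(-)(s)$ to $\mathcal D$ by the previous step. By full faithfulness the action of $S$ extends as well. This gives an interpretation functor $\overline F:\mathcal D\to S\text{-Mod}$ extending $F$. For $M\in\mathcal D$, the module $\overline FM$ is pure in $T\overline FM\cong F(TM)\in\mathcal C$. So $\overline F$ takes values in $\mathcal C$. ∎
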